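\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Absence of Band Collapse at Fixed Field\\ in the Rubinstein--Duke Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Rubinstein--Duke model is the standard lattice model of gel electrophoresis. Scaling arguments and numerical studies suggest that, in a weak field, the drift velocity of a chain of length $N$ tends to a positive limit as $N\to\infty$ (band collapse). We prove that the limit is zero for every field $\eps>0$: the velocity lies between $cN^{-2}e^{-\eps N/2}$ and $\exp(-c\sqrt N/\log N)$. We also show that the mean time needed by an equilibrium coil to cross a gel is $\exp(\eps N/2+O(N^{3/4}))$. The proofs combine a functional inequality for the generator with a change of measure to a controlled, non-Markovian chain that is steered into a trap at a cost sublinear in $N$.

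\medskip
\noindent{\bf Keywords} reptation $\cdot$ Rubinstein--Duke model $\cdot$ band collapse $\cdot$ nonequilibrium steady state $\cdot$ change of measure $\cdot$ Poincar\'e inequality

\noindent{\bf Mathematics Subject Classification} 60K35 $\cdot$ 60J27 $\cdot$ 82C22 $\cdot$ 82D60
\end{abstract}

\section{Introduction}

Reptation \cite{deGennes} is the accepted description of a long polymer moving through a gel: the molecule is confined to a tube, and it advances by passing slack from one end of the tube to the other. The standard lattice version of this picture is the Markov process introduced by Rubinstein \cite{Rubinstein} and equipped with an electric field by Duke \cite{Duke}; see \cite{Viovy,vLD} for reviews. In this paper we determine the long-chain limit of the drift velocity in that model.

Let $v(N,\eps)$ be the velocity of a chain with $N$ links in a field $\eps$. Electrophoresis sorts molecules only to the extent that $v$ depends on $N$, and so a basic problem is
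\begin{align}\label{problem}
\text{\bf Determine }\ \lim_{N\to\infty}v(N,\eps)\ \text{ for fixed }\eps>0.
\end{align}

The velocity is an average over a nonequilibrium steady state on $3^N$ shapes, which is known explicitly only for very short chains \cite{WVD}. Two limits are understood in which $\eps$ is varied before $N$. As $\eps\to0$, the velocity is given by linear response, and Pr\"ahofer and Spohn \cite{PS} proved that the mobility is asymptotic to $1/((2d+1)N)$ in dimension $d$; see also \cite{vLK}. As $\eps\to\infty$, Kolomeisky and Drzewi\'nski \cite{KD} found by a diagrammatic argument that the chain is caught in a U shape, with $v$ of order $e^{-\eps(N-1)/2}$ or $e^{-\eps(N-2)/2}$ according to parity. They leave the $N$-dependent prefactor undetermined and conjecture that it grows exponentially. Neither result decides \req{problem}.

In a weak field, the expected answer to \req{problem} is a positive limit of order $\eps^2$, a phenomenon known as band collapse. It was predicted by scaling arguments in \cite{DSV}, and Barkema, Marko and Widom \cite{BMW} fitted their simulations of the model by a formula of the form
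\begin{align}\label{BMW}
v(N,\eps)\approx\frac{\eps}{(2d+1)N}\sqrt{1+A(N\eps)^2}.
\end{align}
The scaling behind \req{BMW} is studied further in \cite{WAL}, and the density-matrix renormalization computations in \cite{CDvL} also point to a nonvanishing limit at fixed field. We know of no earlier rigorous result on \req{problem}.

\subsection{Summary of Results}

Our answer to \req{problem} is Theorem \ref{thm:velocity} in Section \ref{sec:main}: for every $\eps>0$, however small, and all large $N$,
\begin{align}\label{intro_velocity}
cN^{-2}e^{-\eps N/2}\leq v(N,\eps)\leq\exp\left(-c\sqrt N/\log N\right).
\end{align}
Thus the limit is zero, and it is approached faster than any power of $N$. For the time $T_L$ needed to cross a gel of length $L$, starting from the zero-field equilibrium $\pi$, Theorem \ref{thm:elution} gives the exact exponential rate:
\begin{align}\label{intro_elution}
\log E^\pi[T_L]=\frac{\eps N}{2}+O(N^{3/4}),\qquad 6N\leq L\leq e^{N^{3/4}}.
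\end{align}
The exponent found in \cite{KD} for $\eps\to\infty$ therefore governs the mean crossing time at every field strength.

It is easy to see that a U with two taut arms of length $N/2$ survives for a time of about $e^{\eps N/2}$. The difficulty is to show that the chain gets there. Even a price of $\log 2$ for choosing the direction of each link would exceed the gain $\eps N/2$ when the field is weak. The proofs use the following ingredients:
\begin{enumerate}
\item A Poincar\'e-type inequality for the generator, which shows that no trap is deeper than the U. It gives the lower bound in \req{intro_velocity} and the upper bound in \req{intro_elution}.
\item A comparison with a controlled chain, in which a small number of moves are forced. The control builds short uphill stretches into the tube. Slack passes such a stretch so slowly that the arm beyond it grows perfectly straight on its own, and a higher stretch collects the whole chain into one pile. Letting the pile leak out on both sides produces the U. This imitates the cycle of bunching and re-extension seen in the simulations of Deutsch \cite{Deutsch}.
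\item A martingale bound showing that a chain that is not already slow soon reaches a state from which the control can be started. No information on the steady state is required.
\end{enumerate}

\begin{remark}
The two bounds in \req{intro_velocity} do not match; see Remark \ref{rem:gap}. Our constants depend on $\eps$, and we do not treat the limit in which $N\eps$ is held fixed. The results are thus compatible with \req{BMW} in that limit, and with the simulations. They show that any plateau in $N$ must eventually end.
\end{remark}

Section \ref{sec:model} defines the model and collects the basic tools. The functional inequality is proved in Section \ref{sec:poincare}, and the control is constructed in Section \ref{sec:steering}. Section \ref{sec:main} contains the martingale bound and the two main theorems. An estimate on tethered chains is deferred to Appendix \ref{app:arm}.

\section{The Rubinstein--Duke Model}\label{sec:model}

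\subsection{Definition of the Process}

The following conventions are in force throughout.
\begin{assumption}\label{assump}
The field $\eps>0$ and the parameter $d>0$ are fixed, and $B=e^{\eps/2}$. Positive constants $c,C,C_0,\dots$ depend only on $\eps$ and $d$, and $N$ is sufficiently large in terms of $\eps$ and $d$.
\end{assumption}

A configuration of the chain is a vector $x=(x_0,\dots,x_N)\in\mathbb Z^{N+1}$ whose {\em links} $y_i=x_i-x_{i-1}$ lie in $\{-1,0,1\}$. We call $x_i$ the {\em level} of {\em repton} $i$. Repton $0$ is the left end. We picture the field as pointing down, so that to {\em descend} is to increase the level. A move changes one coordinate by $s=\pm1$, and the allowed moves are as follows (see \cite{CDvL}):
\begin{enumerate}
\item An interior repton exchanges a zero link with an adjacent nonzero link, at rate $B^s$.
\item An end repton turns its nonzero link into a zero link, at rate $B^s$.
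\item An end repton turns its zero link into a nonzero link, at rate $dB^s$.
\end{enumerate}
The rates $q(x,x')$ satisfy detailed balance with respect to the infinite measure
\begin{align}\label{w}
w(x)=d^{\sum_i|y_i|}\exp\Big(\eps\sum_ix_i\Big).
\end{align}

Let $X=(N+1)^{-1}\sum_ix_i$ be the center of mass. The links form an irreducible finite Markov chain, so the velocity below exists almost surely and is deterministic:
\begin{align}
v(N,\eps)\equiv\lim_{t\to\infty}X_t/t,\qquad T_L\equiv\inf\{t:X_t-X_0\geq L\}.
\end{align}
The {\em equilibrium coil} $\pi$ is the stationary law of the links at zero field. Under $\pi$ they are independent, and take the values $0,1,-1$ with probabilities proportional to $1,d,d$.

We say that an event holds {\em with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-c\log^2N}$, uniformly in the initial states under consideration. Polynomially many such events may be intersected. We will use the scales
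\begin{align}\label{scales}
k=\lceil\log^2N\rceil,\qquad K=k^3,\qquad \tau=e^{K^3},\qquad h_0=K^4.
\end{align}

\subsection{Tubes and Stored Length}\label{sec:tube}

We mostly use the following equivalent description; see \cite{vLK,WAL}. A {\em pore} is a maximal run of reptons joined by zero links, and the {\em tube} is the sequence of pores, with levels $z_0,\dots,z_n$. One repton in each pore is regarded as its resident, and the others are called {\em units}.

A pore $i$ that holds at least one unit sends a unit to each neighbor $j$ at rate $B^{z_j-z_i}$. An end pore that holds a unit also creates a new pore, one level lower or higher, at rate $dB^{\pm1}$, and the unit becomes its resident. An end pore $i$ with no unit disappears at rate $B^{z_j-z_i}$, and its resident becomes a unit of the neighbor $j$. The tube therefore changes only at its ends.

\begin{definition}
The {\em rise} of a tube is $\max_{i\leq j}(z_i-z_j)$, the largest ascent met when the tube is read from left to right.
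\end{definition}

Units leave each pore in order of arrival. A unit then waits for at most $N$ rings of a clock of rate at least $1/B$, which take longer than $N^2$ with probability at most $e^{-cN^2}$. All the constructions below last at most $e^{CN}$, so by a union bound we may assume that
\begin{align}\label{wait}
\text{no unit waits longer than $N^2$ for its next step.}
\end{align}
At interior pores the direction of a step is independent of its time. Hence, on a fixed piece of tube, the units follow independent random walks with conductances $c_i=B^{z_{i-1}+z_i}$.

\begin{lemma}\label{lemma:walk}
Consider this walk on a fixed tube with pores $0,\dots,n$, where $n\leq3N$.
\begin{enumerate}[(a)]
\item Suppose the rise is at most $H$. The walk reflected at $0$ reaches $n$ within $N^4e^{\eps H}$ steps, except with probability $e^{-cN^2}$. From any pore other than $0$, it reaches $n$ before $0$ with probability at least $e^{-\eps H}/n$.
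\item Suppose the tube ascends at every step. From $j$, the walk reaches $n$ before $0$ with probability $(e^{\eps j}-1)/(e^{\eps n}-1)\leq e^{-\eps(n-j)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $c_i/c_j\leq e^{\eps H}$ for $i\leq j$. By the usual formulas for birth and death chains \cite{LP}, the mean hitting time of $n$ from any pore is at most $2\sum_{i\leq j}c_i/c_j\leq18N^2e^{\eps H}$. Iterating Markov's inequality gives the first claim. The probability in the second claim is at least $c_1^{-1}/\sum_jc_j^{-1}$. Part (b) is the gambler's ruin formula.
\end{proof}

\subsection{Change of Measure to a Controlled Chain}

A {\em controlled chain} follows the rules above, except that at certain stopping times it instantly performs a sequence of allowed moves, chosen as a function of the past. We call these {\em forced moves}. A controlled chain need not be Markov.

\begin{lemma}\label{lemma:control}
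Suppose a controlled chain uses at most $n$ forced moves and, with probability $p$, enters a set $F$ before leaving a set $F'$ (configurations passed during forced moves included). Then the same event has probability at least $N^{-2n}p$ for the free chain.
\end{lemma}
\begin{proof}
The total jump rate is at most $CN$ and each allowed move has rate at least $c$. A prescribed move is therefore the next one with probability at least $N^{-2}$. Run the free chain, and at each of the stopping times require that its next jumps be the prescribed ones, cutting out the time that they take. By the strong Markov property, the law of the resulting path, on the event that all requirements are met, dominates $N^{-2n}$ times the law of the controlled chain.
\end{proof}

The typical use of forced moves is to {\em rewrite} the first or last $m$ links as any desired word. This takes at most $2m^2$ moves and displaces only the $m$ outermost reptons: push the nonzero links out through the end one at a time, and then bring in the new ones.

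\subsection{Tethered Arms}

An {\em arm} consists of the $m$ outermost links at one end of the chain, read towards that end. It is {\em $j$-straight} if all of its links descend, except possibly the last $j$, and it is {\em straight} if all of them descend. The {\em tethered arm} is the process in which the repton from which the arm hangs is held fixed. An arm of the free chain evolves as a tethered arm, independently of the rest, as long as its first link stays nonzero and no unit enters it.

\begin{lemma}\label{lemma:arm}
Let a tethered arm with $m$ links, $K\leq m\leq N$, start in a $(k+2)$-straight state.
\begin{enumerate}[(a)]
\item W.o.p. its first link does not change before time $e^{\eps m-K}$.
\item For each fixed $t\geq0$, it is w.o.p. $K$-straight at time $t$.
\item For each fixed $t\geq\tau$, it is w.o.p. $k$-straight throughout $[t,t+N^5]$.
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{app:arm}.

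\section{A Functional Inequality for the Generator}\label{sec:poincare}

The generator of the chain is a bounded self-adjoint operator on $\ell^2(w)$, with Dirichlet form
\begin{align}
\mathcal E(g)=\frac12\sum_{x,x'}w(x)q(x,x')\left(g(x')-g(x)\right)^2.
\end{align}
We bound the bottom of its spectrum by the path method \cite{DS}.

\begin{proposition}\label{prop:poincare}
For all $g\in\ell^2(w)$ we have $\sum_xw(x)g(x)^2\leq CNe^{\eps N/2}\mathcal E(g)$.
\end{proposition}
\begin{proof}
Let $r$ be an integer constant, to be chosen. Given $x$, put $a=\max(x_0,\dots,x_r)$ and $b=\max(x_{N-r},\dots,x_N)$. If $a\leq b$, let $j\geq N-r$ be the first index with $x_j=b$, and define
\begin{align}
\Theta x=(x_r,\dots,x_j,b+1,b+2,\dots,b+r+N-j).
\end{align}
If $a>b$, use the mirror image of this rule. The discarded levels are at most $b$, so $\Theta$ increases $\sum_ix_i$ by at least $r^2/2$. It changes the number of nonzero links by at most $2r$, and each configuration has at most $2(r+1)3^{2r}$ preimages. We can therefore fix $r$ so that $\sum_{x:\Theta x=x'}w(x)\leq w(x')/4$ for all $x'$. Using $g^2\leq2(g-g\circ\Theta)^2+2(g\circ\Theta)^2$, we obtain
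\begin{align}\label{theta}
\sum_xw(x)g(x)^2\leq4\sum_xw(x)\left(g(x)-g(\Theta x)\right)^2.
\end{align}

Join $x$ to $\Theta x$ as follows, again assuming $a\leq b$. First rewrite the last $N-j$ links so that they descend. Then repeat the following shift $r$ times: make the first link zero, transpose this zero through the chain to the right end, and turn it into a descending link. The path has at most $CN$ moves.

During a shift, $\sum_ix_i$ differs from its value before the shift by the level of the traveling zero minus the discarded level. Neither the completed rewriting nor a completed shift decreases the sum. So along the path the sum falls below its initial value by at most $C+a-\min_ix_i$. Moreover,
\begin{align}
2(a-\min_ix_i)\leq(a-\min_ix_i)+(b-\min_ix_i)\leq N+2r.
\end{align}
It follows that every move $u\to u'$ on the path has $w(u)q(u,u')\geq ce^{-\eps N/2}w(x)$.

Finally, $x$ can be recovered from such a move once we know the orientation, $j$, the number of completed shifts, and at most $2r$ discarded links. Each move is thus used at most $C$ times by all the paths together. The Cauchy--Schwarz inequality now bounds the right-hand side of \req{theta} by $CNe^{\eps N/2}\mathcal E(g)$.
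\end{proof}

\begin{corollary}\label{cor:lower}
We have $v(N,\eps)\geq cN^{-2}e^{-\eps N/2}$, and $E^x[T_L]\leq CN^2Le^{\eps N/2}$ for all $x$ and all $L\geq1$.
\end{corollary}
\begin{proof}
Let $\lambda=(CN)^{-1}e^{-\eps N/2}$. By Proposition \ref{prop:poincare}, the semigroup has norm at most $e^{-\lambda t}$ on $\ell^2(w)$, so the transition probabilities satisfy $p_t(x,x')\leq\sqrt{w(x')/w(x)}\,e^{-\lambda t}$. Summing a geometric series for each of the $3^N$ shapes gives
\begin{align}\label{slow}
P^x(X_t-X_0\leq L)\leq C^N\exp\left(\eps(N+1)L/2-\lambda t\right).
\end{align}
Taking $L=ut$ and $t\to\infty$ shows that $v\geq u$ whenever $u<2\lambda/(\eps(N+1))$. The right-hand side of \req{slow} also bounds $P^x(T_L>t)$, and integrating in $t$ gives the second claim.
\end{proof}

\section{Steering the Chain Into a Trap}\label{sec:steering}

In this section we show that a chain whose tube has a small rise can be brought into a deep trap with few forced moves. We need one device at each end of the chain.

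\subsection{Growing a Straight Arm Through a Valve}

\begin{definition}
A configuration has a {\em valve of height $h$} at the pore $D$ if the following hold: the $h$ pores to the right of $D$ ascend to a top pore $Q$; those of them that are more than $h/2$ above $D$ hold no unit; and the part of the chain beyond $Q$ is a straight arm with at least $h$ links.
\end{definition}

To a valve we associate a {\em sink process}. Delete the arm, and continue the tube beyond $Q$ by a fixed infinite descending sequence of pores without units. Keep a counter $m$, initially the number of links in the arm. The {\em sink} is the $(m-k-1)$th pore beyond $Q$. A unit that reaches it is {\em delivered}: it is removed, and $m$ increases by one. In all other respects the sink process follows the rules of the chain.

\begin{lemma}\label{lemma:valve}
Suppose there is a valve of height $h\geq h_0$ at $D$. Run the sink process, allowing forced moves that involve only $D$ and the pores to its left. Let $\zeta$ be a stopping time up to which $D$ survives and the counter spends time at most $e^{\eps m/2}$ at each value $m$.

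Then the sink process can be coupled to a controlled chain so that, w.o.p., the two agree at $Q$ and to its left until time $\zeta$, and at time $\zeta$ the part of the chain beyond $Q$ is a $K$-straight arm with $m$ links, together with at most one undelivered unit.
\end{lemma}
\begin{proof}
We first show that visits to $Q$ in the sink process are short and far apart. By Lemma \ref{lemma:walk}(b), w.o.p. every unit that starts on the ascent reaches $D$ before $Q$. An {\em excursion} begins when a unit steps from $D$ to the right, and it ends when the unit returns to $D$ or is delivered. We generate the excursions, in order of their beginnings, from independent paths of the walk on the infinite tube. The walk drifts away from $Q$ on both sides, so an excursion has more than $N^3$ steps with probability at most $e^{-cN^2}$. By \req{wait}, w.o.p. every excursion lasts at most $N^5$.

Call a path {\em long} if it reaches $Q$ before returning to $D$. This has probability at most $e^{-\eps(h-1)}$. A long path never returns to $D$ with conditional probability at least $c$, and at most $N$ such nonreturning paths can be used. So w.o.p. fewer than $N^2$ long paths are used, and each is preceded by at least $e^{\eps h/2}$ consecutive paths that are not long. Excursions begin at rate at most $1$, and $e^{\eps h/2}\geq\tau^2$ by \req{scales}. Hence, w.o.p., the long excursions begin at times $t_1<t_2<\cdots$ with $t_1\geq2\tau$ and $t_{i+1}-t_i\geq2\tau$. There is no undelivered unit at or beyond $Q$ outside the windows $[t_i,t_i+N^5]$, and there is at most one in each window.

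Now condition on such a realization of the sink process. Run a tethered arm, hanging from $Q$ and driven by independent clocks, and at each delivery add the delivered unit to its $(m-k-1)$th pore. If the arm is $k$-straight at that moment, then it is $(k+2)$-straight afterwards, and the next window begins at least $\tau$ later. The windows, the delivery times and $\zeta$ are now deterministic, so we can apply Lemma \ref{lemma:arm} from one delivery to the next. We find that, w.o.p., the first link never changes, the arm is $k$-straight in each window up to the delivery (if any), and the arm is $K$-straight at time $\zeta$.

While the arm is $k$-straight, its first $m-k-1$ pores descend, hold none of its units, and are not end pores. The undelivered unit therefore does not interact with the arm. Until one of the above properties fails, the superposition of the sink process and the tethered arm has exactly the jump rates of the chain. This gives the coupling.
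\end{proof}

\begin{remark}\label{rem:two}
The proof does not use what happens on the other side of $D$. If there is a valve on each side of $D$, then both arms may be replaced by sinks at the same time.
\end{remark}

\subsection{Evacuating a Tube}

The left end does not simply follow the tube. When it meets a pile of units it can grow a new arm, and this may hold up the chain for a very long time. We prevent this by releasing the reptons in batches.

Fix a pore $W$ and a {\em goal} pore $G$ to its right. The {\em track} is the initial tube from the left end to $G$. A unit to the left of $G$ is {\em live} if it has never visited $G$. A state is {\em on track} if its leftmost pore is one of the original pores of the track, and is $W$ or lies to the left of $W$.

We use this setup in two cases. In the first, the process is a sink process, $G$ is its sink, and the track is prolonged to the last possible position of the sink. In the second, the process is the chain itself. The next lemma is then understood to hold unless a unit returns from $G$ to $W$, or the right end reaches $G$, in the meantime.

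\begin{lemma}\label{lemma:evacuate}
Suppose the track has rise at most $H$, where $h_0\leq H\leq2\sqrt N$, and start on track.
\begin{enumerate}[(a)]
\item {\bf (Draining)} If more than $6H$ reptons lie at $W$ or to its left, then with $CH^2$ forced moves, and within time $e^{2\eps H}$, one can w.o.p. reach an on-track state with exactly $6H$ live units. Otherwise, $CH^2$ forced moves bring the left end to $W$ and add at most $6H$ live units.
\item {\bf (Releasing)} Let $H\leq M\leq N$, and suppose there are at most $M$ live units. Let $V$ be the pore of the track $M$ places from the left end, or $W$ if that comes first. Then w.o.p., without forced moves, $V$ becomes the leftmost pore within time $e^{C_0M}$. At that time there are at most $2M$ live units.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the second case, rewrite all links to the left of $W$ as zeros. In the first case, let $U$ be the pore of repton $6H$. Rewrite the first $6H$ links so that, read leftwards from $U$, the tube ascends $2H$ levels and then descends $4H$ levels. Wait for a time $N^6e^{\eps H}$.

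By Lemma \ref{lemma:arm}(a), w.o.p. the new arm of $4H$ links emits no unit during the wait. The tube from the top of the new ascent to $G$ has rise at most $H$. By Lemma \ref{lemma:walk}(a), the walk of each live unit reaches that top or $G$ within $N^4e^{\eps H}$ steps. By Lemma \ref{lemma:walk}(b), the probability that any of these walks reaches the top within so many steps is at most $N^5e^{\eps H}e^{-\eps(2H-1)}$. So by \req{wait}, w.o.p. no live unit remains between the top and $G$ when the wait is over. Now rewrite the first $6H$ links as zeros. This makes $U$ the leftmost pore, holding $6H$ live units.

(b) Count the reptons strictly to the left of $V$, together with the live units at $V$ or to its right. This number is initially at most $2M$. It changes only by dropping by one when a live unit reaches $G$. It suffices to prove the following claim: from any state that occurs before $V$ is leftmost, with probability at least $e^{-CM}$ and within time $e^{CM}$, either a live unit reaches $G$ or $V$ becomes leftmost. The result then follows by repeated trials.

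If there is no live unit, then the leftmost pore holds no unit, and with probability at least $c$ it disappears within unit time and produces one. Follow a live unit. The pores to its right cannot disappear. Hence, with probability at least $c^{2M+1}$, it steps only to the right until it has passed $V$. By Lemma \ref{lemma:walk}(a), with probability at least $e^{-\eps H}/(3N)-e^{-cN^2}$ it then reaches $G$ within $N^4e^{\eps H}$ steps, without returning to $V$. Together with \req{wait} and $M\geq H$, this proves the claim.
\end{proof}

\subsection{The Trapping Estimate}

\begin{proposition}\label{prop:trap}
Let $H$ be an integer with $h_0\leq H\leq\sqrt N$. Suppose that the tube of $x$, or its mirror image, has rise at most $H$. Then
\begin{align}\label{trap}
P^x\left(|X_t-X_0|\leq3N\text{ for all }t\leq e^{\eps N/2-N^{3/4}}\right)\geq\exp\left(-C_1H^2\log^2N-N^{3/4}\right).
\end{align}
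\end{proposition}
\begin{proof}
By symmetry, we may assume that the tube itself has rise at most $H$. We construct a controlled chain in three steps. Each step succeeds w.o.p., and the control is abandoned at the first failure.

\medskip\noindent{\em Step 1: Reducing the rise to $h_0$.} Choose $\gamma\in(0,1)$ with $C_0\gamma\leq\eps/8$, and an integer $C_2\geq32/\gamma$. Rewrite the last $h_0+C_2H$ links to form a valve of height $h_0$, with an arm of $C_2H$ links, at a pore $D_1$. Consider its sink process, with $W=D_1$. The track has rise at most $2H$, and we apply Lemma \ref{lemma:evacuate} with $2H$ in place of $H$.

Drain once, and then repeat the following round until the left end is at $D_1$: release with $M=\lfloor\gamma m\rfloor$, where $m$ is the counter at the start of the round, and drain again. Releasing is permitted because $M\geq12H$. A round lasts at most $e^{C_0M}+e^{4\eps H}\leq2e^{\eps m/8}$.

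Every round but the last removes at least $M$ pores from the track and begins and ends with $12H$ live units. It therefore delivers at least $M$ units. So the counter grows geometrically, and there are at most $C\log N$ rounds. Counting the initial draining as a round, each value $m$ of the counter is seen in at most two rounds, hence for a time at most $4e^{\eps m/8}\leq e^{\eps m/2}$. Thus Lemma \ref{lemma:valve} applies. At the end, the tube of the chain consists of the ascent of the valve followed by a $K$-straight arm, and so it has rise at most $h_0$. We have used at most $CH^2\log N$ forced moves.

\medskip\noindent{\em Step 2: Collecting the chain in a well.} Let $M=\lceil N^{1/3}\rceil$ and $h=\lceil8C_0M/\eps\rceil$. Rewrite the last $12h$ links so that, starting from a pore $W$, the tube descends $h$ levels to a pore $D_2$, ascends $h$ levels, and ends in a straight arm with $10h$ links. Take $G=D_2$. The track has rise at most $h_0$, and we apply Lemma \ref{lemma:evacuate} with $h_0$ in place of $H$. Drain once, and then alternately release and drain until the left end is at $W$. This takes at most $N/M+1$ rounds, and total time at most $e^{\eps h/4}$.

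We check the proviso of Lemma \ref{lemma:evacuate}. In time $e^{\eps h/4}$ there are on average at most $2e^{\eps h/4}$ departures from $D_2$. By Lemma \ref{lemma:walk}(b), w.o.p. none of them leads to a height of more than $h/2$ above $D_2$. By Lemma \ref{lemma:arm}(a), w.o.p. the right arm emits no unit.

At the end there are at most $3M$ live units, all between $W$ and $D_2$. Force them into $D_2$. Next, carry $10h$ units from the well to the left end, one at a time, and use each of them to create a new pore one level lower. Finally, rewrite the right arm so that it is straight. There is now a valve of height $h$ on each side of $D_2$, each with an arm of $10h$ links, and the well holds $N-22h$ units. This step uses at most $C(N/M)h_0^2+Ch^2\leq CN^{2/3}h_0^2$ forced moves.

\medskip\noindent{\em Step 3: Emptying the well.} Let the chain run freely for a time $\zeta=e^{2\eps h}$. Both counters are at least $10h$, so by Lemma \ref{lemma:valve} and Remark \ref{rem:two} we may replace both arms by sinks. W.o.p. each unit visits $D_2$ before either top. From then on, the units follow independent walks on a tube that is symmetric about $D_2$.

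Each departure from $D_2$ is final with probability at least $ce^{-\eps h}$. So w.o.p. every unit is delivered within $Ne^{\eps h}$ excursions, and hence by time $N^7e^{\eps h}<\zeta$. Each walk escapes to the left or to the right with probability $1/2$. The sinks are at least $9h$ below the tops, so w.o.p. each unit is delivered on the side to which its walk escapes. By Hoeffding's inequality, w.o.p. both arms have at least $N/2-2N^{2/3}$ links at time $\zeta$. They are $K$-straight, and $4K^2$ forced moves make them straight.

\medskip\noindent{\em Conclusion.} The chain now consists of two straight arms, each with at least $N/2-2N^{2/3}$ links, joined by a piece of tube that contains $D_2$ and holds no unit. Nothing in this piece can move until the first link of an arm changes. By Lemma \ref{lemma:arm}(a), w.o.p. this does not happen for a time $e^{\eps N/2-N^{3/4}}$.

The pore $D_1$ belongs to the initial tube, $D_2$ is created in a tube that contains $D_1$, and the chain contains $D_1$ or $D_2$ at all times. Hence $|X_t-X_0|\leq3N$ throughout. The total number of forced moves is at most $CH^2\log N+CN^{2/3}h_0^2$, and $h_0$ is polylogarithmic in $N$. Apply Lemma \ref{lemma:control} up to the end of Step 3, and then the strong Markov property, to obtain \req{trap}.
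\end{proof}

\section{Bounding the Velocity and the Crossing Time}\label{sec:main}

\subsection{The Rise of a Renewed Tube}

To apply Proposition \ref{prop:trap} in the steady state, we need to know that tubes of small rise occur. Let $\sigma$ be the first time at which all pores of the initial tube have disappeared.

\begin{lemma}\label{lemma:rise}
For any initial state, any $T>0$ and any integer $H\geq1$, the probability that $\sigma\leq T$ and that both the tube at time $\sigma$ and its mirror image have rise greater than $H$ is at most $CT^2e^{-\eps H}$.
\end{lemma}
\begin{proof}
By symmetry, it suffices to treat the case where the last original pore disappears at the left end. Then all pores present at time $\sigma$ were created at the right end.

Consider a pore $p$ from the moment of its creation at the right end until it disappears. For pores $l\geq p$, define
\begin{align}
\rho(l)=\sum_{j=p+1}^lB^{2z_p-z_{j-1}-z_j}.
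\end{align}
For $l>p$, give weight $\rho(l)$ to each unit in pore $l$, and weight $\rho(l-1)$ to its resident. Let $\Phi_t\geq0$ be the total weight at time $t$ after the creation of $p$, so that $\Phi_0=0$.

The creation or disappearance of a pore does not change $\Phi$. At an interior pore $l>p$ that holds a unit, the two possible steps contribute
\begin{align}
B^{z_{l+1}-z_l}B^{2z_p-z_l-z_{l+1}}-B^{z_{l-1}-z_l}B^{2z_p-z_{l-1}-z_l}=0
\end{align}
to the drift of $\Phi$. Steps back from the end pore decrease $\Phi$, and steps from $p$ to $p+1$ contribute at most $1$. Thus $\Phi_t-t$ is a supermartingale, and $\Phi$ reaches a value $R$ within time $T$ with probability at most $T/R$.

If $z_p-z_l>H$ for some $l>p$, then the resident of $l$ alone has weight at least $B^{2H-1}$. So this happens within time $T$ with probability at most $BTe^{-\eps H}$. On average at most $CT$ pores are created by time $T$, and the claim follows by summing over them with the strong Markov property.
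\end{proof}

\subsection{The Stationary Velocity}

\begin{theorem}\label{thm:velocity}
For every $\eps>0$ and $d>0$ there is a $c>0$ such that, for all large $N$,
\begin{align}
cN^{-2}e^{-\eps N/2}\leq v(N,\eps)\leq\exp\left(-c\sqrt N/\log N\right).
\end{align}
In particular, $v(N,\eps)\to0$ as $N\to\infty$.
\end{theorem}
\begin{proof}
The lower bound is in Corollary \ref{cor:lower}. For the upper bound, choose $\delta>0$ with $C_1\delta^2\leq\eps/4$, and set
\begin{align}
H=\lfloor\delta\sqrt N/\log N\rfloor,\qquad T=e^{\eps H/3},\qquad S=\inf\{t:|X_t-X_0|\geq6N\}.
\end{align}
We claim that $E^x[S]\geq T/2$ for every $x$.

Before time $\sigma$ the chain contains an original pore, so $|X_t-X_0|\leq2N+1$ for $t\leq\sigma$. If $P^x(\sigma>T)\geq1/2$, the claim follows. Otherwise, by Lemma \ref{lemma:rise}, with probability at least $1/3$ we have $\sigma\leq T$ and the state at time $\sigma$ satisfies the hypothesis of Proposition \ref{prop:trap}. The strong Markov property then gives
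\begin{align}
E^x[S]\geq\frac13\exp\left(-\eps N/4-N^{3/4}\right)\exp\left(\eps N/2-N^{3/4}\right)\geq T/2.
\end{align}

Let $S_1<S_2<\cdots$ be the successive times at which the center of mass has moved by $6N$. Their increments have conditional means at least $T/2$. They also have bounded conditional second moments, since there are finitely many shapes. Hence $\liminf_nS_n/n\geq T/2$ almost surely. As $|X_{S_n}-X_0|\leq(6N+1)n$, we conclude that $v\leq2(6N+1)/T$.
\end{proof}

\begin{remark}\label{rem:gap}
We expect that $v(N,\eps)=e^{-\eps N/2+o(N)}$, but we have not proved this. The loss is in Lemma \ref{lemma:rise}, which gives no information about tubes that are renewed very slowly. By the argument above, the sharp rate would follow if, from every state and with probability $e^{-o(N)}$, the chain reached a tube of rise $o(\sqrt N/\log N)$ before traveling a distance $e^{o(N)}$.
\end{remark}

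\subsection{The Crossing Time of an Equilibrium Coil}

For the equilibrium coil the initial tube is explicit, and the bounds match.

\begin{theorem}\label{thm:elution}
For every $\eps>0$ and $d>0$, all large $N$, and all $L$ with $6N\leq L\leq e^{N^{3/4}}$,
\begin{align}
\left|\log E^\pi[T_L]-\frac{\eps N}{2}\right|\leq3N^{3/4}.
\end{align}
\end{theorem}
\begin{proof}
The upper bound follows from Corollary \ref{cor:lower}. For the lower bound, let $H=\lceil N^{1/3}\rceil$, and cut the links into consecutive blocks of length $\lfloor H/2\rfloor$, the last of which may be shorter. Under $\pi$ the block sums are independent and symmetric. They are therefore all nonnegative with probability at least $e^{-CN^{2/3}}$, and in that case the tube has rise at most $H$. Proposition \ref{prop:trap} then gives
\begin{align}
E^\pi[T_L]\geq\exp\left(-CN^{2/3}\log^2N-N^{3/4}\right)\exp\left(\eps N/2-N^{3/4}\right),
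\end{align}
which proves the claim.
\end{proof}

\appendix
\section{Proof of the Estimates for Tethered Arms}\label{app:arm}

Here we prove Lemma \ref{lemma:arm}. By \req{w}, the tethered arm is reversible with respect to a product measure $\nu$, the barometric distribution mentioned in \cite{WAL}. The $i$th link from the free end carries $i$ reptons, and it is zero, descending or ascending with probabilities proportional to $1$, $de^{\eps i}$ and $de^{-\eps i}$. Therefore, for $j\geq1$,
\begin{align}\label{nu}
\nu(\text{straight})\geq c,\qquad\nu(\text{not $j$-straight})\leq Ce^{-\eps j},\qquad\nu(y)\geq e^{-Cj^2}\text{ if $y$ is $j$-straight}.
\end{align}
In the stationary process, a set $F$ is entered at the same rate as it is left, and this rate is at most $CN\nu(F)$. Since $P^y\leq P^\nu/\nu(y)$, we obtain
\begin{align}\label{visit}
P^y\left(\text{the arm visits $F$ during $[t,t+s]$}\right)\leq(1+CNs)\,\nu(F)/\nu(y).
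\end{align}

The initial state has $\nu(y)\geq e^{-Ck^2}$. For (a), use \req{visit} with $t=0$, $s=e^{\eps m-K}$, and $F$ the set of states that are not $(m-1)$-straight. For (b), use it with $s=0$ and $F$ the set of states that are not $K$-straight. Since $K=k^3$, both probabilities are at most $e^{-cK}$.

For (c), note first that by (b) and Markov's inequality, the arm is w.o.p. $K$-straight at half or more of the integer times in $[0,\tau-1]$. From a $K$-straight state, at most $2K^2$ moves lead to the straight state. Each of them is the next move, and occurs within time $1/(2K^2)$, with probability at least $N^{-2}$. So the straight state is reached within unit time with probability at least $N^{-4K^2}$. As $\tau N^{-4K^2}\geq N$, the arm w.o.p. visits the straight state before time $\tau$.

Apply the strong Markov property at the first such visit, and then \req{visit} with $y$ the straight state. By \req{nu}, the probability that the arm fails to be $k$-straight at some time in $[t,t+N^5]$ is then at most $CN^6e^{-\eps k}$. This completes the proof. \qed

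\end{document}
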